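\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bfA}{\mathbf A}\newcommand{\bfB}{\mathbf B}
\newcommand{\bfC}{\mathbf C}\newcommand{\bfK}{\mathbf K}
\newcommand{\bfa}{\mathbf a}\newcommand{\bfb}{\mathbf b}
\newcommand{\bfx}{\mathbf x}\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\OL}{\mathsf{OL}}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Online $\ell_\infty$ Coresets from the Entropy of a Signed Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
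\maketitle

\begin{abstract}
Woodruff and Yasuda \cite{WY2022} (FOCS 2022) showed that one deterministic pass
over an $n\times d$ matrix $\bfA$ with polynomially bounded integer entries can
select $O(d\log n)$ rows that preserve $\norm{\bfA\bfx}_\infty$, for every $\bfx$,
within a factor of $O(\sqrt{d\log n})$. For real matrices, $\log n$ becomes
$\log(n\kappa^\OL)$, where $\kappa^\OL$ is the online condition number. Their
analysis follows a pseudodeterminant through changes of rank, and uses a separate
bound on ridge leverage scores for real inputs.

We give a shorter, self-contained proof of both statements. Add up the selected
rows with random signs. For integer inputs, each row raises the Shannon entropy of
the sum by at least $1/4$, while the sum has only $n^{O(d)}$ possible values. Real
inputs are handled by rounding. The argument uses no determinants and never
considers the rank. It also recovers the $O(d\log n)$ bound on the sum of the
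online leverage scores of an integer matrix.
\end{abstract}

\section{Introduction}

Many geometric questions about a stream of points
$\bfa_1,\dots,\bfa_n\in\mathbb R^d$ can be answered from the extent of the points
in each direction. The $\varepsilon$-kernels of \cite{AHV2004} record these extents
accurately, but their size is exponential in $d$. Woodruff and Yasuda
\cite{WY2022} obtained polynomial size and polynomial distortion by maintaining a
subset of the points that approximates
$\norm{\bfA\bfx}_\infty=\max_i|\ip{\bfa_i,\bfx}|$ for all $\bfx$. This
\emph{$\ell_\infty$ subspace sketch} underlies their streaming algorithms for
width, convex hulls, L\"owner--John ellipsoids and volume maximization. Its
selection rule takes one line to state. The difficulty is to prove that the rule
selects few points.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{WY2022}, for the same algorithm
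and in both of their models. In each model the rows of $\bfA$ arrive one by one.
In the \emph{streaming model}, the entries are integers of magnitude
$\mathrm{poly}(n)$, and the cost is the number of bits stored. In the \emph{online
coreset model}, the entries are real, arithmetic is exact, each row is permanently
kept or dropped on arrival, and the cost is the number of rows kept. The bounds in
this model involve $\kappa^\OL=\norm{\bfA}_2\max_i\norm{\bfA_i^-}_2$, where
$\bfA_i^-$ is the pseudoinverse of the matrix of the first $i$ rows.

\begin{Theorem}[\cite{WY2022}; Informal Restatement of Theorem \ref{thm:main}]
\label{thm:informal}
A deterministic one-pass algorithm irrevocably selects a set $S\subseteq[n]$ of
rows such that
\[
  \norm{\bfA|_S\bfx}_\infty\le\norm{\bfA\bfx}_\infty
  \le\Delta\norm{\bfA|_S\bfx}_\infty\qquad\text{for every }\bfx\in\mathbb R^d.
\]
\begin{itemize}
\item Streaming model: $|S|=O(d\log n)$ and $\Delta=O(\sqrt{d\log n})$, with
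$O(d^2\log^2 n)$ bits of space.
\item Online coreset model: $|S|=O(d\log(n\kappa^\OL))$ and
$\Delta=O(\sqrt{d\log(n\kappa^\OL)})$.
\end{itemize}
\end{Theorem}

The algorithm and the observation that $\Delta\le\sqrt{|S|}$ are due to
\cite{WY2022}. Our contribution is the proof of the two bounds on $|S|$. Both
come from Lemma \ref{lem:key}, which needs only Cauchy--Schwarz and textbook
properties of entropy. The lemma also gives the theorem of \cite{WY2022} that
removes the condition number from the online leverage score bounds of
\cite{CMP2020,BDMMUWZ2020} (Corollary \ref{cor:leverage}).

\subsection{Techniques for Bounding the Coreset Size}

The algorithm keeps a new row $\bfa$ when
$|\ip{\bfa,\bfx}|>\norm{\bfA|_S\bfx}_2$ for some direction $\bfx$, which we call a
\emph{witness}. Let $\bfB$ be the matrix of the $m$ kept rows, and suppose for now
that its entries are integers of magnitude at most $M$.

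\paragraph{The Determinant Argument.}
The proof in \cite{WY2022} first converts witnesses into online leverage scores
using the singular value decomposition. It then tracks the product of the nonzero
eigenvalues of $\bfB_i^\top\bfB_i$. This takes two update formulas, according to
whether the new row raises the rank. A row that raises the rank can shrink the
product, so these rows are collected and their total effect is identified with an
integer Gram determinant. For real inputs, the proof instead imports the
regularized bound of \cite{CMP2020} and compares the condition numbers of $\bfB$
and $\bfA$.

\paragraph{A Strawman Solution.}
Suppose that we kept a row unless it was a $\{0,\pm1\}$-combination of the rows
already kept. The kept rows would have distinct subset sums, so
$2^m\le(1+mM)^d$. This gives the right size with no linear algebra. However, a
dropped row would only be dominated by $\norm{\bfB\bfx}_1$, which gives distortion
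$m$ in place of $\sqrt m$.

\paragraph{Our Approach.}
We apply the same count to the original rule, but measure the spread of the sums
by entropy, so that they need not be distinct. Let
$\bfz_i=\sigma_1\bfb_1+\dots+\sigma_i\bfb_i$, with random signs $\sigma_j$. Along
the witness of $\bfb_i$, suitably scaled, $\bfz_i$ equals $\sigma_i$ plus
independent noise of variance at most $1$. So $\bfz_i$ reveals a constant amount
of information about $\sigma_i$. That amount is exactly
$H(\bfz_i)-H(\bfz_{i-1})$, and these increments add up to
$H(\bfz_m)\le d\ln(1+mM)$.

With Gaussian coefficients in place of signs, the differential entropy of $\bfz_i$
would be $\frac12\ln\det(\bfB_i^\top\bfB_i)$ plus a constant. This is the usual
potential, and it is $-\infty$ until the rows span $\mathbb R^d$, which is why
regularizers and pseudodeterminants appear. Discrete entropy starts at $0$ and
never decreases, so all rows can be treated alike.

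\subsection{Related Work}

Makarychev, Manoj and Ovsiankin study streaming ellipsoidal rounding for symmetric
\cite{MMO2022} and general \cite{MMO2024} polytopes. For general integer
polytopes, they use a volume potential to obtain coresets whose size and
distortion are both $O(d\log(dM))$. The coreset of \cite{WY2022} is extended to
nearly low rank data in \cite{EKMWZ2024} by means of ridge leverage scores, and
its leverage score bound is used for adaptive sparsification in \cite{GKPZZ2026}.
The regularized bound is also known as the elliptical potential lemma. An
alternative proof by eigenvalue increments appears in \cite{CVA2020}, and it still
depends on the regularizer.

Our ingredients are known from other settings. Counting subset sums is classical
in coin weighing \cite{ER1963}, as is its entropy version \cite{Pip1977}. The
closest precedent for Lemma \ref{lem:key} is in the study of random walks, where
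Erschler and Karlsson \cite{EK2010} and Benjamini, Duminil-Copin, Kozma and Yadin
\cite{BDKY2015} control the gradient of a harmonic function by an entropy
increment and a second moment. Our inequality \eqref{eq:step} is an estimate of
this kind, for a linear function and a walk whose steps change with time.
Impagliazzo, Moore and Russell \cite{IMR2014} make similar use of
\eqref{eq:sign} in their proof of Chang's inequality. We know of no earlier use of
this argument for online coresets or leverage scores.

\section{Preliminaries}

\subsection{Notation}

The rows of $\bfA$ are written $\bfa_i$ and treated as column vectors. We write
$\bfA_i$ for the first $i$ rows, $\bfA|_S$ for the rows indexed by $S$ in their
original order, and $\bfA^-$ for the Moore--Penrose pseudoinverse, which satisfies
$\bfA\bfA^-\bfA=\bfA$. The operator and Frobenius norms are $\norm{\cdot}_2$ and
$\norm{\cdot}_F$. An empty vector has norm $0$. In asymptotic bounds we assume
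$n\ge\max\{d,2\}$, since a shorter stream can be kept whole.

\subsection{Entropy}

All random variables below take finitely many values, and $H$ is Shannon entropy
with natural logarithms. We use the following standard facts
\cite[Chapter 2]{CT2006}. Variables that determine each other have equal entropy.
A variable with at most $N$ values has entropy at most $\ln N$. The chain rule
states that $H(X,Y)=H(X)+H(Y\mid X)$, which equals $H(X)+H(Y)$ when $X$ and $Y$
are independent.

Finally, if $h(t)$ is the entropy of a $\{\pm1\}$-valued variable with mean $t$,
then
\begin{equation}\label{eq:sign}
  h(t)\le\ln2-t^2/2,
\end{equation}
because $h(0)=\ln2$, $h'(0)=0$ and $h''(t)=-1/(1-t^2)\le-1$.

\section{Streaming Subspace Sketch}

\subsection{Online Numerical Linear Algebra via Entropy}

We begin with the lemma from which all of our bounds follow.

\begin{Lemma}\label{lem:key}
Let $\bfB\in\mathbb Z^{m\times d}$ have entries of magnitude at most $M$. For any
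$\bfx_1,\dots,\bfx_m\in\mathbb R^d$, with the convention $0/0=0$,
\[
  \sum_{i=1}^m\frac{\ip{\bfb_i,\bfx_i}^2}{\norm{\bfB_i\bfx_i}_2^2}
  \le 2d\ln(1+mM).
\]
\end{Lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. Set
$\bfz_i=\sum_{j\le i}\sigma_j\bfb_j$ and $\mu_i=\E[\sigma_i\mid\bfz_i]$. The pairs
$(\bfz_{i-1},\sigma_i)$ and $(\bfz_i,\sigma_i)$ determine each other, so the chain
rule and \eqref{eq:sign} give
\[
  H(\bfz_{i-1})+\ln2=H(\bfz_i)+H(\sigma_i\mid\bfz_i)
  \le H(\bfz_i)+\ln2-\tfrac12\E[\mu_i^2].
\]
Since the signs are orthonormal, Cauchy--Schwarz gives
\[
  \ip{\bfb_i,\bfx_i}^2
  =\bigl(\E[\sigma_i\ip{\bfz_i,\bfx_i}]\bigr)^2
  =\bigl(\E[\mu_i\ip{\bfz_i,\bfx_i}]\bigr)^2
  \le\E[\mu_i^2]\cdot\norm{\bfB_i\bfx_i}_2^2.
\]
Together, these show that
\begin{equation}\label{eq:step}
  \frac{\ip{\bfb_i,\bfx_i}^2}{\norm{\bfB_i\bfx_i}_2^2}
  \le2\bigl(H(\bfz_i)-H(\bfz_{i-1})\bigr).
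\end{equation}
As $\bfz_0=0$, the right-hand sides sum to $2H(\bfz_m)$. Each coordinate of
$\bfz_m$ is an integer of fixed parity in $[-mM,mM]$. Hence $\bfz_m$ takes at most
$(1+mM)^d$ values, and $H(\bfz_m)\le d\ln(1+mM)$.
\end{proof}

We next record the consequence for leverage scores. It is not needed for Theorem
\ref{thm:informal}.

\begin{Definition}[Online Leverage Scores \cite{CMP2020,BDMMUWZ2020}]
If $\bfa_i$ lies in the row span of $\bfA_{i-1}$, let
$\tau_i^\OL(\bfA)=\min\{1,\bfa_i^\top(\bfA_{i-1}^\top\bfA_{i-1})^-\bfa_i\}$.
Otherwise let $\tau_i^\OL(\bfA)=1$.
\end{Definition}

\begin{Corollary}[Sum of Online Leverage Scores]\label{cor:leverage}
If $\bfA\in\mathbb Z^{n\times d}$ has entries of magnitude at most $M$, then
$\sum_{i=1}^n\tau_i^\OL(\bfA)\le4d\ln(1+nM)$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem:key} to $\bfA$. If $\bfa_i$ is outside the row span of
$\bfA_{i-1}$, let $\bfx_i$ be its component orthogonal to that span, so that the
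$i$th term is $1$. Otherwise let $\bfx_i=(\bfA_{i-1}^\top\bfA_{i-1})^-\bfa_i$ and
$t=\ip{\bfa_i,\bfx_i}=\norm{\bfA_{i-1}\bfx_i}_2^2$. The $i$th term is then
$t^2/(t+t^2)\ge\frac12\min\{1,t\}$.
\end{proof}

\subsection{Online Coresets for $\ell_\infty$ Subspace Sketch}

Algorithm \ref{alg:coreset} is the selection rule of \cite{WY2022}. We write its
test with a strict inequality so that $\bfx=0$ does not pass. The proof is
unchanged if ties with $\ip{\bfa_i,\bfx}\ne0$ also pass.

\begin{algorithm}[ht]
\caption{Online $\ell_\infty$ coreset \cite{WY2022}}\label{alg:coreset}
\textbf{input:} The rows $\bfa_1,\dots,\bfa_n$ of $\bfA$, in order.\\
\textbf{output:} A set $S\subseteq[n]$.
\begin{algorithmic}[1]
\State $S\gets\varnothing$
\For{$i=1,\dots,n$}
  \If{$|\ip{\bfa_i,\bfx}|>\norm{\bfA|_S\bfx}_2$ for some $\bfx\in\mathbb R^d$}
    \State $S\gets S\cup\{i\}$
  \EndIf
\EndFor
\State \Return $S$
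\end{algorithmic}
\end{algorithm}

\begin{Theorem}\label{thm:main}
Let $S$ be the output of Algorithm \ref{alg:coreset} on a nonzero matrix
$\bfA\in\mathbb R^{n\times d}$. Then:
\begin{enumerate}
\item[(a)] $\norm{\bfA|_S\bfx}_\infty\le\norm{\bfA\bfx}_\infty
\le\sqrt{|S|}\,\norm{\bfA|_S\bfx}_\infty$ for every $\bfx\in\mathbb R^d$.
\item[(b)] If the entries of $\bfA$ are integers of magnitude at most $M$, then
$|S|\le4d\ln(1+nM)$.
\item[(c)] In general, $|S|\le32d\ln(1+2n^2\sqrt d\,\kappa^\OL)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Write $S_i=S\cap[i]$. Each row $j\le i$ either belongs to $S_i$ or failed the
test against a subset of $S_i$. Therefore
\begin{equation}\label{eq:invariant}
  \norm{\bfA_i\bfx}_\infty\le\norm{\bfA|_{S_i}\bfx}_2
  \qquad\text{for all $i$ and $\bfx$.}
\end{equation}
Taking $i=n$ gives the upper bound in (a). The lower bound holds for any subset of
the rows.

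\medskip
(b) Each $i\in S$ passed the test. Scaling its witness gives a vector $\bfx_i$
with
\begin{equation}\label{eq:witness}
  \ip{\bfa_i,\bfx_i}=1,\qquad\norm{\bfA|_{S_{i-1}}\bfx_i}_2\le1,
  \qquad\text{and hence}\qquad\norm{\bfA|_{S_i}\bfx_i}_2\le\sqrt2.
\end{equation}
Apply Lemma \ref{lem:key} to $\bfA|_S$ and these vectors. Every term is at least
$1/2$, so $|S|/2\le2d\ln(1+nM)$.

\medskip
(c) We show that the witnesses survive rounding. Scaling $\bfA$ changes neither
$S$ nor $\kappa^\OL$, so we may assume that
\[
  \max_i\norm{\bfA_i^-}_2=\frac1{n\sqrt d},
  \qquad\norm{\bfA}_2=n\sqrt d\,\kappa^\OL.
\]
For $i\in S$, take $\bfx_i$ as in \eqref{eq:witness}. By \eqref{eq:invariant} at
time $i-1$, all entries of $\bfA_i\bfx_i$ have magnitude at most $1$. Replace
$\bfx_i$ by $\bfA_i^-\bfA_i\bfx_i$. This preserves $\bfA_i\bfx_i$, and with it
\eqref{eq:witness}, and ensures that
\[
  \norm{\bfx_i}_2\le\norm{\bfA_i^-}_2\cdot\sqrt n\le\frac1{\sqrt{nd}}.
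\]
Let $\tilde\bfA$ be $\bfA$ with each entry rounded to a nearest integer. Then
$\norm{\tilde\bfA-\bfA}_F\le\frac12\sqrt{nd}$, so
$\norm{(\tilde\bfA-\bfA)\bfx_i}_2\le\frac12$. Thus \eqref{eq:witness} gives
\[
  \ip{\tilde\bfa_i,\bfx_i}\ge\tfrac12,
  \qquad\norm{\tilde\bfA|_{S_i}\bfx_i}_2\le\sqrt2+\tfrac12<2.
\]
Rounding at most doubles the magnitude of an entry, so Lemma \ref{lem:key} applies
to $\tilde\bfA|_S$ with $M=2n\sqrt d\,\kappa^\OL$. Every term is at least $1/16$,
so $|S|/16\le2d\ln(1+nM)$.
\end{proof}

Theorem \ref{thm:informal} follows with $\Delta=\sqrt{|S|}$; a zero matrix needs
no rows. In the streaming model, each of the $O(d\log n)$ kept rows occupies
$O(d\log n)$ bits, for $O(d^2\log^2n)$ bits in total. The random signs and the
rounding occur only in the analysis, so the algorithm is deterministic and need
not know $n$, $M$ or $\kappa^\OL$.

\begin{Remark}[Working Space]
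As in \cite{WY2022}, the count above is of the stored rows. The test itself also
fits in this space. Row $i$ is dropped exactly when
$\bfK=\bfA|_S^\top\bfA|_S-\bfa_i\bfa_i^\top$ is positive semidefinite, that is,
when the polynomial $\det(t\mathbf I+\bfK)$ has no negative coefficient. Its $d+1$
coefficients are integers of $O(d\log n)$ bits. Compute them modulo $O(d\log n)$
primes greater than $d$, each of $O(\log n)$ bits, by Gaussian elimination at
$d+1$ points and interpolation. Processing one prime at a time and combining the
results by Chinese remaindering takes polynomial time and $O(d^2\log n)$ bits.
\end{Remark}

\begin{Remark}[The Parametrized Statement]
The formal theorem in \cite{WY2022} also states that $|S|=O(T)$ and
$\Delta=O(\sqrt T)$ whenever the online leverage scores of every row submatrix sum
to at most $T$. As they observe, this holds because every kept row has score $1$
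in $\bfA|_S$. To check this, let $i\in S$ and $\bfC=\bfA|_{S_{i-1}}$. If $\bfa_i$
is outside the row span of $\bfC$, its score is $1$ by definition. Otherwise put
$\bfy=(\bfC^\top\bfC)^-\bfa_i$. Then \eqref{eq:witness} gives
$1=\ip{\bfC\bfy,\bfC\bfx_i}^2\le\norm{\bfC\bfy}_2^2
=\bfa_i^\top(\bfC^\top\bfC)^-\bfa_i$. Hence $|S|\le T$, and part (a) bounds the
distortion by $\sqrt T$.
\end{Remark}

\end{document}
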